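\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dsta}{d_{\mathrm{sta}}}\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\dglo}{d_{\mathrm{glo}}}\newcommand{\dfd}{d_{\mathrm{FD}}}
\newcommand{\dle}{\mathrel{\dot{\leq}}}\newcommand{\dge}{\mathrel{\dot{\geq}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Multi-Antenna Half-Duplex Relaying with Receiver CSI Only:\\
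The Exact Diversity-Multiplexing Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Rayleigh fading half-duplex relay channel with $m$ source antennas,
$n$ destination antennas and $k$ relay antennas. Yuksel and Erkip proved that
compress-and-forward attains the optimal diversity-multiplexing tradeoff (DMT)
when the relay knows every channel in the network. We remove this assumption and
find the optimal DMT, for all $(m,n,k)$ and all multiplexing gains, when each
receiver knows only its incoming channels. The converse covers every causal
listen-transmit schedule. It is met by a quantizing relay whose listening time
depends on one number, the source-relay mutual information. We then compare this
tradeoff with those of better equipped relays. If $k\le 3|m-n|+1$, a fixed
schedule attains the entire full-duplex DMT, and this condition is sharp when
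$\min\{m,n\}\ge k^2$. If $m=n$, receiver knowledge matches global knowledge at
all multiplexing gains if and only if $n=1$, $k=1$ or $k\ge n^2+3$. With two
antennas per node there are multiplexing gains at which the optimal protocol
strictly outperforms both dynamic decode-and-forward and every static protocol.
\end{abstract}

\begin{IEEEkeywords}
channel state information, diversity-multiplexing tradeoff, half-duplex,
multiple-input multiple-output (MIMO), quantize-map-and-forward, relay channel.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Multiple antennas and relays both protect a wireless link against slow fading.
The diversity-multiplexing tradeoff (DMT) of Zheng and Tse~\cite{ZT} measures
this protection by the best error exponent available at each growth rate of the
data rate with the signal-to-noise ratio (SNR).

A half-duplex relay must divide each block between listening and transmitting.
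Listening longer strengthens the cut around the source and weakens the cut
around the destination. The best division depends on all three channel matrices,
but without feedback the relay can measure only the one from the source. It must
therefore choose its schedule with partial channel state information (CSI). This
leads to three problems.
\begin{itemize}
\item \textit{Problem 1:} Find the optimal DMT, and a protocol attaining it,
when each receiver knows only its incoming channels.
\item \textit{Problem 2:} Decide when this DMT equals the full-duplex DMT.
\item \textit{Problem 3:} Decide when global CSI at the relay improves it.
\end{itemize}

\subsection{Related Work}
The DMT analysis of single antenna half-duplex relaying begins with~\cite{LTW}
and~\cite{AES}, the latter introducing dynamic decode-and-forward (DDF). Yuksel
and Erkip~\cite{YE} treat arbitrary antenna numbers. They find the full-duplex
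DMT and prove that compress-and-forward meets the static and dynamic half-duplex
cut-set bounds. Their relay uses global CSI to set its compression rate and, in
the dynamic case, its schedule.

Quantize-map-and-forward (QMF), due to Avestimehr, Diggavi and Tse~\cite{ADT},
needs no CSI for compression. With a fixed schedule it attains the full-duplex
DMT of the single antenna channel~\cite{PAT}. L\'ev\^eque, Vignat and
Y\"uksel~\cite{LVY} express the static MIMO tradeoff as an optimization problem.
The DMT of MIMO DDF is found in~\cite{KVddf}, and DDF is optimal when the direct
link is absent~\cite{GKGP}.

Two papers are closest to this one. Karmakar and Varanasi~\cite{KV} compute the
dynamic MIMO tradeoff under global CSI. They attain it with QMF, provided the
relay is told a switching time that depends on all three matrices. They show
that this information can be dropped in special cases, notably $m=n=1$, the case
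$m=n$ with $k=1$, and a range of high multiplexing gains. In those cases static
QMF or DDF meets the global CSI bound. Kolte, \"Ozg\"ur and Diggavi~\cite{KOD}
prove a converse specific to receiver CSI, for single antenna nodes with unequal
link strengths. They also propose QMF with a schedule driven by receiver CSI.
They prove that it is needed in a parallel network of two relays, and give
numerical evidence for one relay. We use that class of protocols, and their idea
of conditioning on the relay's observation in the converse. To our knowledge,
\textit{Problem 1} has remained open for general antenna numbers.

\subsection{Contributions}
\begin{itemize}
\item We solve \textit{Problem 1} for all $(m,n,k)$ and all multiplexing gains
(Theorem~\ref{thm:main}). The main new step is to find exactly how much of the
exponent of a source-cut fade is visible to the relay.
\item For \textit{Problem 2} we show that $k\le3|m-n|+1$ is sufficient, and that
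it is necessary when $\min\{m,n\}\ge k^2$ (Theorem~\ref{thm:fd}).
\item For \textit{Problem 3} with $m=n$, we show that global CSI improves the
DMT at some multiplexing gain exactly when $n\ge2$ and $2\le k\le n^2+2$
(Theorem~\ref{thm:sym}). For these antenna numbers no protocol with receiver CSI
attains the whole tradeoff of~\cite{YE,KV}.
\item We prove that static protocols and DDF can both be strictly suboptimal
with a single relay and identically distributed links (Theorem~\ref{thm:222}).
\end{itemize}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:prelim} collects
the tools. Section~\ref{sec:main} treats \textit{Problem 1},
Section~\ref{sec:compare} treats \textit{Problems 2} and \textit{3}, and
Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}
A matrix is \textit{standard Gaussian} if its entries are i.i.d.\
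$\mathcal{CN}(0,1)$. The source-destination, source-relay and relay-destination
matrices $\bH$, $\bF$ and $\bG$ have sizes $n\times m$, $k\times m$ and
$n\times k$. They are independent, standard Gaussian and fixed over a block of
$N$ slots. At SNR $\rho$,
\[
\bY_R=\sqrt\rho\,\bF\bX_S+\bZ_R,\qquad
\bY_D=\sqrt\rho\,(\bH\bX_S+\bG\bX_R)+\bZ_D,
\]
with independent standard Gaussian noise in every slot. A listening relay has
$\bX_R=0$, and a transmitting relay observes nothing. The source and the relay
each spend energy at most $N$ per block. The source has no CSI, and there is no
feedback. The relay's state and input in each slot may be any function of its
CSI, its past observations and private randomness.

We consider three classes of protocols.
\begin{itemize}
\item \textit{Local:} the relay knows $\bF$, and the destination knows $\bH$ and
$\bG$.
\item \textit{Static:} local protocols whose listening slots are fixed in advance.
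\item \textit{Global:} the relay and the destination know all three matrices.
\end{itemize}
Let $0<r\le\min\{m,n\}$. For each class, let $P_e^*(\rho,r)$ be the infimum of
the average error probability over all $N$ and all protocols with rate at least
$r\log\rho$. Logarithms are natural. The DMT is
$-\lim_{\rho\to\infty}\log P_e^*(\rho,r)/\log\rho$, and our proofs show that the
limit exists. We denote the three tradeoffs by $\dsta(r)\le\dloc(r)\le\dglo(r)$.

\section{Preliminaries}\label{sec:prelim}
We write $f\dle\rho^{-d}$ if $f\le\rho^{-d+o(1)}$, and define $\dge$ likewise.
The norm $\|\cdot\|$ is the Euclidean or spectral norm. The letter $c$ denotes
constants that depend only on the antenna numbers and may change between uses.

The point-to-point DMT $d_{pp'}(r)$ interpolates $(p-j)(p'-j)$ linearly between
the integers $0\le j\le\min\{p,p'\}$~\cite{ZT}. We extend it by zero to larger
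$r$, so that it is convex and non-increasing. The full-duplex DMT is~\cite{YE}
\[
\dfd(r)=\min\{d_{m(n+k)}(r),\,d_{(m+k)n}(r)\}.
\]

\subsection{Cut Values}
Define
\begin{align*}
I_{S,D}&=\log\det(\bI+\rho\bH^\dag\bH), &
I_{S,RD}&=\log\det(\bI+\rho\bH^\dag\bH+\rho\bF^\dag\bF),\\
I_{S,R}&=\log\det(\bI+\rho\bF^\dag\bF), &
I_{SR,D}&=\log\det(\bI+\rho\bH\bH^\dag+\rho\bG\bG^\dag).
\end{align*}
For a listening fraction $t$ the two cut values are
\[
C_S(t)=(1-t)I_{S,D}+tI_{S,RD},\qquad C_D(t)=tI_{S,D}+(1-t)I_{SR,D}.
\]
The first is non-decreasing in $t$ and the second is non-increasing. Let
$\Omega$ be the event that $\|\bH\|,\|\bF\|,\|\bG\|\le\log\rho$. The probability
of $\Omega^c$ decays faster than any power of $\rho$.

The first lemma adapts the cut-set bound of~\cite{YE} and the QMF scheme
of~\cite{ADT}. We prove it in Appendix~\ref{app:oper}, because our destination
knows neither $\bF$ nor the switching time.

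\begin{lemma}\label{lem:oper}
There is a constant $\kappa=\kappa(m,n,k)$ with the following properties.
\begin{enumerate}
\item[(a)] For any protocol of rate $R$, let $\tau$ be the expected fraction of
listening slots given $(\bH,\bF,\bG)$. Even if the destination knows all three
matrices,
\[
P(\mathrm{error}\mid\bH,\bF,\bG)\ge1-\frac{\min\{C_S(\tau),C_D(\tau)\}+\kappa}{R}.
\]
\item[(b)] Let $\tau\in[0,1]$ be a measurable function of the channel. Suppose
that the relay knows only the value of $\tau$ and the destination knows only
$\bH,\bG$. There are QMF protocols of rate at least $R$ with
\[
\limsup_{N\to\infty}P(\mathrm{error})\le P(\Omega^c)+
P\big(\Omega\cap\{\min\{C_S(\tau),C_D(\tau)\}\le R+\kappa\}\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Exponent Functions}
The variables $a$, $x$ and $y$ will represent $I_{S,D}$, $I_{S,RD}$ and
$I_{SR,D}$ in units of $\log\rho$. Put $\bar x(a)=\min\{m,a+k\}$,
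$\bar y(a)=\min\{n,a+k\}$, and
\begin{align*}
\cP_S&=\{(a,x):0\le a\le\min\{m,n\},\ a\le x\le\bar x(a)\},\\
\cP_D&=\{(a,y):0\le a\le\min\{m,n\},\ a\le y\le\bar y(a)\}.
\end{align*}
Both are convex polygons containing the origin. Let $q(z)$ be the linear
interpolation of $z^2/2$ between consecutive integers, and define the convex
functions
\begin{align}
E_S(a,x)&=m(n+k)-na-(m+k)x+q(a)+q(x)+q(x-a),\label{eq:ES}\\
E_D(a,y)&=n(m+k)-ma-(n+k)y+q(a)+q(y)+q(y-a).\label{eq:ED}
\end{align}
We list the properties of $E_S$ that we need. Those of $E_D$ follow by
exchanging $m$ and $n$.

The lines on which $a$, $x$ or $x-a$ is an integer divide the plane into
triangles with integer vertices, which we call \textit{cells}. The polygon
$\cP_S$ is a union of cells. On the cell where $a\in[i,i+1]$, $x\in[j,j+1]$ and
$x-a\in[l,l+1]$, the function $E_S$ is affine with
\begin{equation}\label{eq:grad}
\nabla E_S=-(n-i+l,\ m+k-j-l-1).
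\end{equation}
Both components are negative for cells in $\cP_S$. Hence $E_S$ is strictly
decreasing on $\cP_S$ in the coordinatewise order.

For an integer $p$, let $J_p(b,g)=p(g-b)+q(b)+q(g-b)-q(g)$, which equals
$(p-b)(g-b)$ at integer points. An identity or inequality between cellwise
affine functions need only be checked at integer points. There we have
\[
E_S(a,x)=(m-a)(n-a)+(k-x+a)(m-x)=(m-x)(n+k-x)+(n-a)(x-a).
\]
It follows that on $\cP_S$
\begin{align}
E_S(a,x)&=d_{mn}(a)+J_k(x-a,m-a)=d_{m(n+k)}(x)+J_n(a,x),\label{eq:split}\\
E_S(a,x)&\ge d_{mn}(a)+d_{mk}(x),\quad\text{with equality if $a=0$ or $x=\bar x(a)$},\label{eq:low1}\\
E_S(a,x)&\ge d_{m(n+k)}(x),\quad\text{with equality if $a=x$}.\label{eq:low2}
\end{align}
Note also that $d_{mk}(\bar x(a))=0$. Finally, let
\begin{align}
E_G(a,x,y)&=E_S(a,x)+E_D(a,y)-d_{mn}(a)\nonumber\\
&=mn+k(m+n)-(m+k)x-(n+k)y+q(x)+q(x-a)+q(y)+q(y-a).\label{eq:EG}
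\end{align}
By~\eqref{eq:low1}, $E_G\ge\max\{E_S,E_D\}$ when $(a,x)\in\cP_S$ and
$(a,y)\in\cP_D$.

\subsection{Probability Estimates}
Let $\Lambda=\log(1+2\rho\log^2\rho)$, so that $\Lambda/\log\rho\to1$, and put
\[
(\hat a,\hat x,\hat y,\hat f)=(I_{S,D},\,I_{S,RD},\,I_{SR,D},\,I_{S,R})/\Lambda .
\]
We have
\begin{equation}\label{eq:W}
I_{S,RD}-I_{S,D}=\log\det(\bI_k+\bF\bW\bF^\dag),\qquad
\bW=\rho(\bI+\rho\bH^\dag\bH)^{-1}\preceq\rho\bI,
\end{equation}
and the same formula with $\bG^\dag,\bH^\dag$ in place of $\bF,\bH$ gives
$I_{SR,D}-I_{S,D}$. Thus on $\Omega$ we have $(\hat a,\hat x)\in\cP_S$,
$(\hat a,\hat y)\in\cP_D$ and $\hat f\le\hat x$.

\begin{lemma}\label{lem:tail}
Let $V$ be any one of $E_S(\hat a,\hat x)$,
$d_{mk}(\hat f)+E_D(\hat a,\hat y)$ and $E_G(\hat a,\hat x,\hat y)$. Then
$P(\Omega\cap\{V\ge d\})\dle\rho^{-d}$ for every $d\ge0$.
\end{lemma}

For the matching lower bounds, define the events
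\begin{align*}
\mathcal E_S(a,x)&=\{I_{S,D}\le a\log\rho+c,\ I_{S,RD}\le x\log\rho+c\},\\
\mathcal E_D(a,y)&=\{I_{S,D}\le a\log\rho+c,\ I_{SR,D}\le y\log\rho+c\}.
\end{align*}

\begin{lemma}\label{lem:lower}
Let $(a,x)\in\cP_S$ and $(a,y)\in\cP_D$, and let $c$ be large enough.
\begin{enumerate}
\item[(a)] $P(\mathcal E_S(a,x)\cap\mathcal E_D(a,y))\dge\rho^{-E_G(a,x,y)}$.
In particular, taking $x=\bar x(a)$ gives
$P(\mathcal E_D(a,y))\dge\rho^{-E_D(a,y)}$.
\item[(b)] There are sets $\cF=\cF(\rho)$ of $k\times m$ matrices such that
\[
P(\bF\in\cF)\dge\rho^{-d_{mk}(x)},\qquad
\inf_{\bF\in\cF}P(\mathcal E_S(a,x)\mid\bF)\dge\rho^{-(E_S(a,x)-d_{mk}(x))}.
\]
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:tail} and~\ref{app:lower}. Part
(b) is the estimate specific to receiver CSI. Of the exponent $E_S(a,x)$ of a
source-cut fade, only $d_{mk}(x)$ has to be spent on the matrix that the relay
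observes.

\section{The Optimal DMT with Receiver CSI}\label{sec:main}
Let $\cO(r)$ be the compact set of all
$(t,a,x,a',y)\in[0,1]\times\cP_S\times\cP_D$ with
\begin{equation}\label{eq:O}
(1-t)a+tx\le r,\qquad ta'+(1-t)y\le r.
\end{equation}
We call these the \textit{source constraint} and the \textit{destination
constraint}. The first remains true when $t$ decreases, and the second when $t$
increases.

\begin{theorem}\label{thm:main}
For all $(m,n,k)$ and $0<r\le\min\{m,n\}$,
\begin{equation}\label{eq:main}
\dloc(r)=\min_{\cO(r)}\ \max\big\{E_S(a,x),\ d_{mk}(x)+E_D(a',y)\big\}.
\end{equation}
QMF attains this tradeoff with a listening time that depends on the channel only
through $I_{S,R}$. Revealing $\bF$ to the destination does not change the
tradeoff.
\end{theorem}

\begin{IEEEproof}
Let $v(r)$ denote the right side of~\eqref{eq:main}, which is defined for all
$r>0$.

\noindent\textit{1) Upper Bound:} Take a minimizer and multiply its coordinates
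$a,x,a',y$ by $1-\epsilon$. This gives a point
$(t,a,x,a',y)\in\cO((1-\epsilon)r)$. Let $\cF$ be the set that
Lemma~\ref{lem:lower}(b) assigns to $(a,x)$.

Consider any local protocol. The relay's observations do not involve $\bH$ or
$\bG$, so the fraction $\tau$ of Lemma~\ref{lem:oper}(a) is a function of $\bF$.
One of the sets $\cF_-=\cF\cap\{\tau\le t\}$ and $\cF_+=\cF\cap\{\tau\ge t\}$
has at least half the probability of $\cF$.

Suppose it is $\cF_-$. By Lemma~\ref{lem:lower}(b), the event
$\{\bF\in\cF_-\}\cap\mathcal E_S(a,x)$ has probability $\dge\rho^{-E_S(a,x)}$.
On this event $C_S(\tau)\le C_S(t)\le(1-\epsilon)r\log\rho+c$.

Suppose it is $\cF_+$. Since $\mathcal E_D(a',y)$ is independent of $\bF$, the
event $\{\bF\in\cF_+\}\cap\mathcal E_D(a',y)$ has probability
$\dge\rho^{-d_{mk}(x)-E_D(a',y)}$. On this event
$C_D(\tau)\le C_D(t)\le(1-\epsilon)r\log\rho+c$.

On either event, Lemma~\ref{lem:oper}(a) gives a conditional error probability
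of at least $\epsilon/2$ for large $\rho$. These estimates are uniform over
protocols and block lengths. Letting $\epsilon\to0$ gives
$P_e^*\dge\rho^{-v(r)}$.

\noindent\textit{2) Achievability:} We may assume $v(r)>0$. Fix $0\le d<v(r)$.
By compactness there is $r'>r$ with $v(r')>d$. For $f\ge0$ define the following
subsets of $[0,1]$:
\begin{align*}
T_S(f)&=\{t:(1-t)a+tx\le r'\text{ for some }(a,x)\in\cP_S
 \text{ with }x\ge f,\ E_S(a,x)\le d\},\\
T_D(f)&=\{t:ta'+(1-t)y\le r'\text{ for some }(a',y)\in\cP_D
 \text{ with }d_{mk}(f)+E_D(a',y)\le d\}.
\end{align*}
The first is empty or a closed interval starting at $0$. The second is empty or
a closed interval ending at $1$. They have three further properties.
\begin{itemize}
\item They are disjoint. Since $d_{mk}(x)\le d_{mk}(f)$ for $x\ge f$, a common
$t$ would give $v(r')\le d$.
\item $1\notin T_S(f)$. Otherwise $a\le x\le r'$, so
$(1,a,x,a,\bar y(a))\in\cO(r')$. By~\eqref{eq:low1} its objective value is
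$\max\{E_S(a,x),d_{mk}(x)+d_{mn}(a)\}\le d$.
\item $0\notin T_D(f)$. Otherwise $a'\le y\le r'$, so
$(0,a',\bar x(a'),a',y)\in\cO(r')$. Its objective value is
$\max\{d_{mn}(a'),E_D(a',y)\}\le d$.
\end{itemize}
Consequently $\max(T_S(f)\cup\{0\})<\min(T_D(f)\cup\{1\})$. Let $\tau(f)$ be the
midpoint of these two numbers. It lies in neither set. Both numbers are
non-increasing in $f$, so $\tau$ is measurable.

The relay listens for the fraction $\tau(\hat f)$. Let $\rho$ be so large that
$r\log\rho+\kappa\le r'\Lambda$, and suppose that $\Omega$ occurs. If
$C_S(\tau)\le r\log\rho+\kappa$, then $E_S(\hat a,\hat x)>d$, because
$\hat x\ge\hat f$ and $\tau\notin T_S(\hat f)$. If
$C_D(\tau)\le r\log\rho+\kappa$, then $d_{mk}(\hat f)+E_D(\hat a,\hat y)>d$,
because $\tau\notin T_D(\hat f)$. Lemmas~\ref{lem:oper}(b) and~\ref{lem:tail}
give $P_e^*\dle\rho^{-d}$. We finish by letting $d\uparrow v(r)$.
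\end{IEEEproof}

For fixed $t$, the minimization in~\eqref{eq:main} is a linear program in five
variables, whatever the antenna numbers. The static and global tradeoffs were
characterized in other forms in~\cite{LVY} and~\cite{KV}. For the comparisons
below we rederive them in the present notation.

\begin{proposition}\label{prop:sg}
For $0<r\le\min\{m,n\}$,
\[
\dsta(r)=\min_{\cO(r)}\max\{E_S(a,x),E_D(a',y)\},\qquad
\dglo(r)=\min_{\cO(r),\,a'=a}E_G(a,x,y)\le\dfd(r).
\]
\end{proposition}
\begin{IEEEproof}
For static protocols $\tau$ is constant. In the case $\tau\ge t$ of the upper
bound, the event $\mathcal E_D(a',y)$ can therefore be used alone. For
achievability, delete the condition $x\ge f$ and the term $d_{mk}(f)$ from the
definitions of $T_S$ and $T_D$.

For global protocols, scale a minimizer by $1-\epsilon$ as before. On
$\mathcal E_S(a,x)\cap\mathcal E_D(a,y)$, every $\tau$ makes one cut value at
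most $(1-\epsilon)r\log\rho+c$. Lemma~\ref{lem:lower}(a) then gives the upper
bound. For achievability choose $\tau$ with $C_S(\tau)=C_D(\tau)$, which is
possible since $C_S(0)\le C_D(0)$ and $C_S(1)\ge C_D(1)$. For $r'>r$ and large
$\rho$, an outage within $\Omega$ implies
$(\tau,\hat a,\hat x,\hat a,\hat y)\in\cO(r')$. Apply Lemma~\ref{lem:tail} and
let $r'\downarrow r$.

The points $(1,r,r,r,\bar y(r))$ and $(0,r,\bar x(r),r,r)$ give
$\dglo\le\dfd$.
\end{IEEEproof}

Thus the whole benefit of receiver CSI for scheduling is the term $d_{mk}(x)$.

\begin{corollary}\label{cor:static}
If $k\le r\le\min\{m,n\}$, then $\dloc(r)=\dsta(r)$.
\end{corollary}
\begin{IEEEproof}
If a static minimizer has $x<k$, replace $x$ by $k$. The point stays in $\cO(r)$
and $E_S$ decreases. Hence some static minimizer has $d_{mk}(x)=0$.
\end{IEEEproof}

\section{Comparison with Full-Duplex and Global CSI Relaying}\label{sec:compare}

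\subsection{Full-Duplex Performance}
\begin{theorem}\label{thm:fd}
If $k\le3|m-n|+1$, then $\dsta(r)=\dloc(r)=\dglo(r)=\dfd(r)$ for all $r$. If
$k\ge3|m-n|+2$ and $\min\{m,n\}\ge k^2$, then $\dloc(r)<\dfd(r)$ for some $r$.
\end{theorem}
\begin{IEEEproof}
Both $\dsta$ and $\dfd$ are symmetric in $m$ and $n$. To compare them we may
therefore assume $\Delta=m-n\ge0$, so that $\dfd=d_{(m+k)n}$. For an integer
$0\le j<n$ put
\[
L=m+n+k-2j-1,\qquad t_j=\frac{m-j}{L},\qquad \ell(z)=(m+k-j)(n-j)-L(z-j).
\]
Then $\ell=\dfd$ on $[j,j+1]$. By convexity and the analogue of~\eqref{eq:grad}
for $E_D$,
\begin{equation}\label{eq:Dline}
E_D(a',y)\ge\ell\big(t_ja'+(1-t_j)y\big),
\end{equation}
with equality on the cell $j\le a'\le y\le j+1$. The function
$\Gamma(a,x)=E_S(a,x)-\ell((1-t_j)a+t_jx)$ is cellwise affine, and for integers
$\alpha,\xi$
\begin{equation}\label{eq:Gamma}
\Gamma(j+\alpha,j+\xi)=k\Delta+(k-1)\alpha-k\xi+\alpha^2-\alpha\xi+\xi^2 .
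\end{equation}
Over the reals this polynomial has minimum $(k(3\Delta+1-k)-1)/3$, attained at
$\alpha=(2-k)/3$, $\xi=(k+1)/3$.

Let $k\le3\Delta+1$. The values~\eqref{eq:Gamma} are integers and are at least
$-1/3$, so $\Gamma\ge0$ everywhere. Take $r\in[j,j+1]$ and a point of $\cO(r)$.
If $t\ge t_j$, the source constraint holds at $t_j$, and $E_S\ge\ell(r)$. If
$t\le t_j$, the destination constraint holds at $t_j$, and $E_D\ge\ell(r)$.
Hence $\dsta(r)\ge\dfd(r)$, which proves the first claim.

Now let $k\ge3\Delta+2$ and $n\ge k^2$. Take $j=k$, so that $L>k^2$. Let $\xi$
be the integer nearest to $(k+1)/3$, and let $\alpha=1-\xi$. Then
$1\le2\xi-1\le k$, the point $(a,x)=(k+1-\xi,k+\xi)$ lies in $\cP_S$, and
\[
\Gamma(a,x)=k\Delta+k-2(k+1)\xi+3\xi^2\le\frac{k(3\Delta+1-k)}{3}<0 .
\]
Put
\[
r=(1-t_j)a+t_jx=k+\frac12-\frac{(k-1-\Delta)(2\xi-1)}{2L}\in(k,k+1).
\]
Then $E_S(a,x)<\ell(r)$. For $t$ slightly above $t_j$, a slight shrinking of
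$(a,x)$ restores the source constraint and keeps $E_S<\ell(r)$. For small
$\epsilon>0$, the point $(a',y)=(r-(1-t)\epsilon,\,r+t\epsilon)$ satisfies the
destination constraint and lies in the cell where~\eqref{eq:Dline} is an
equality. Thus $E_D(a',y)=\ell(r+\epsilon(t-t_j))<\ell(r)$, and
$\dsta(r)<\dfd(r)$. Since $r>k$, Corollary~\ref{cor:static} gives
$\dloc(r)=\dsta(r)$ for either ordering of $m$ and $n$.
\end{IEEEproof}

For $m\ge n$ and $r\in[j,j+1]$, the proof identifies a schedule for the first
claim: the relay listens for the fraction $(m-j)/(m+n+k-2j-1)$ and needs no CSI.

\subsection{The Value of Global CSI}
\begin{theorem}\label{thm:sym}
Let $m=n$. Then $\dloc(r)=\dglo(r)$ for all $r$ if and only if $n=1$, $k=1$ or
$k\ge n^2+3$. If $n=1$ or $k\ge n^2+3$, the common value is
\begin{equation}\label{eq:closed}
\begin{cases}
\min\big\{d_{n(n+k)}(r),\ n^2+d_{nk}\big(\tfrac{nr}{n-r}\big)\big\} & \text{if } 0<r<n/2,\\[2pt]
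d_{nn}(2r-n) & \text{if } n/2\le r\le n.
\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:sym}.\end{IEEEproof}

The cases $n=1$ and $k=1$ are due to~\cite{KV}. The smallest symmetric channel
with a gap has two antennas at each node, and we examine it next.

\begin{theorem}\label{thm:222}
Let $m=n=k=2$ and $11/8\le r<3/2$, and let $d_{\mathrm{DDF}}$ be the DMT of DDF.
Then
\[
d_{\mathrm{DDF}}(r)<1<\dsta(r)=7-4r<\dloc(r)=\frac{55-32r}{7}<\dglo(r).
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:222}.\end{IEEEproof}

\subsection{Discussion}
The formulas show why global CSI can matter. A relay that knows everything fails
only if a single realization weakens both cuts, which is why $a'=a$ in
Proposition~\ref{prop:sg}. A relay that knows only $\bF$ must guard against two
different realizations of $(\bH,\bG)$. One calls for listening longer than $t$
and the other for listening less. The relay can protect against only one of
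them, and it concedes the rarer. This produces the maximum in~\eqref{eq:main}.

The introduction of the arXiv version of~\cite{KV} reports that $\dglo=\dfd$
whenever $m>n\ge k$. Theorem~\ref{thm:fd} proves this equality for
$k\le3(m-n)+1$, but it does not hold throughout that class. For
$(m,n,k)=(6,5,5)$, the point $(1/3,4,6,4,5)$ lies in $\cO(14/3)$ and gives
$\dglo(14/3)\le2<7/3=\dfd(14/3)$.

\section{Conclusion}\label{sec:concl}
We have found the DMT of the Rayleigh MIMO half-duplex relay channel when each
receiver knows only its incoming channels. It is attained by a relay that
quantizes its observation and sets its listening time from the source-relay
mutual information. A fixed schedule matches a full-duplex relay when
$k\le3|m-n|+1$. For $m=n\ge2$, global CSI improves the tradeoff exactly when
$2\le k\le n^2+2$.

Our results allow unbounded block length. We have not classified the antenna
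numbers with $m\ne n$ for which $\dloc=\dglo$, although Theorem~\ref{thm:main}
and Proposition~\ref{prop:sg} reduce each instance to a finite-dimensional
calculation.

\appendices
\section{Proof of Lemma~\ref{lem:oper}}\label{app:oper}
\noindent\textit{Part (a).} Fix the three matrices. Let $w$ be the message and
$Q_i$ the relay's state in slot $i$, and put
$\tilde\bY_i=\bY_{D,i}-\sqrt\rho\,\bG\bX_{R,i}$. Both $Q_i$ and $\bX_{R,i}$ are
determined by the relay's randomness and past observations. The chain rule and
the memorylessness of the channel give
\begin{align*}
I(w;\bY_D^N)&\le\textstyle\sum_iI(\bX_{S,i};\bY_{R,i},\tilde\bY_i\mid Q_i),\\
I(w;\bY_D^N)&\le N\log2+\textstyle\sum_iI(\bX_{S,i},\bX_{R,i};\bY_{D,i}\mid Q_i).
\end{align*}
Each sum is at most $N$ times the corresponding mutual information in a
uniformly random slot. In that slot the relay listens with probability $\tau$.
Given a state of probability $p>0$, the joint input has covariance at most
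$(2/p)\bI$. If $\bM$ is the matrix across the cut in that state, the state
contributes at most
\[
p\log\det(\bI+\rho\bM\bM^\dag)+(m+k)\,p\log(2/p).
\]
Since $p\log(2/p)\le1$, we get
$I(w;\bY_D^N)\le N(\min\{C_S(\tau),C_D(\tau)\}+c)$. Fano's inequality gives (a).

\noindent\textit{Part (b).} Let $\sigma^2=1/(2m+2k)$. Draw
$\lceil e^{NR}\rceil$ source codewords $\bX_S(w)$ with i.i.d.\
$\mathcal{CN}(0,\sigma^2)$ entries. The relay listens to the first
$N_1=\lfloor\tau N\rfloor$ slots and rounds each received entry to a nearest
Gaussian integer. This produces a \textit{description}
$s=(N_1,\bV_1,\dots,\bV_{N_1})$. Each of the countably many descriptions has an
independent codeword $\bX_R(s)$, which is zero in the first $N_1$ slots and has
i.i.d.\ $\mathcal{CN}(0,\sigma^2)$ entries afterwards. A node whose codeword
exceeds the energy limit sends zero. This has vanishing probability.

Call a pair $(N_1',\bF')$ \textit{admissible} if $\bF'$ is a Gaussian integer
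matrix with $\|\bF'\|\le\sqrt\rho\log\rho+\sqrt{mk}$, and both cut values at
$t=N_1'/N$, computed with $\bF'$ in place of $\sqrt\rho\,\bF$, exceed
$R+\kappa/2$. The destination can test admissibility from $\bH$ and $\bG$. For
fixed $\rho$ there are $O(N)$ admissible pairs. The destination lists a message
$w'$ if, for some admissible pair and some description
$s'=(N_1',\bV_1',\dots,\bV'_{N_1'})$,
\begin{equation}\label{eq:test}
\sum_{i\le N_1'}\|\bV_i'-\bF'\bX_{S,i}(w')\|^2+
\sum_{i\le N}\|\bY_{D,i}-\sqrt\rho\,\bH\bX_{S,i}(w')-\sqrt\rho\,\bG\bX_{R,i}(s')\|^2\le c_1N .
\end{equation}
It outputs the listed message if there is exactly one.

Fix a channel in $\Omega$ with $\min\{C_S(\tau),C_D(\tau)\}>R+\kappa$. Rounding
$\sqrt\rho\,\bF$ changes it by a matrix of bounded norm, and hence changes
$I_{S,RD}$ by at most a constant. For large $\kappa$ and $N$, the true $N_1$ and
the rounded matrix therefore form an admissible pair. With this pair and $s'=s$,
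the true message passes~\eqref{eq:test} with probability tending to one, for a
suitable $c_1=c_1(m,n,k)$. This follows from the law of large numbers and the
bounded rounding errors.

Now fix a wrong message $w'$ and an admissible pair. If $\Sigma$ is the left
side of~\eqref{eq:test}, the indicator of passing is at most $e^{c_1N-\Sigma}$.
For any fixed $\mathbf u$ and for $\bX\sim\mathcal{CN}(0,\sigma^2\bI)$,
\begin{equation}\label{eq:two}
\Ex\,e^{-\|\mathbf u-\bM\bX\|^2}\le\det(\bI+\sigma^2\bM\bM^\dag)^{-1},\qquad
\sum_{\bV\in\mathbb Z[\mathrm i]^k}e^{-\|\bV-\mathbf u\|^2}\le9^k .
\end{equation}
For $s'=s$, the codeword $\bX_S(w')$ is independent of everything else in
$\Sigma$. Averaging over it produces the determinants of the source cut, so the
probability of passing is at most $e^{-N(R+\kappa/2-c)}$.

For a fixed $s'$, on the event $s\ne s'$, both $\bX_S(w')$ and $\bX_R(s')$ are
independent of the received sequence. We first average over their symbols after
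slot $N_1'$. We then drop the condition $s\ne s'$ and sum over the $\bV_i'$.
Finally we average over the first $N_1'$ symbols of $\bX_S(w')$.
By~\eqref{eq:two}, the total is at most
$e^{-N(C_D(N_1'/N)-c)}\le e^{-N(R+\kappa/2-c)}$.

Choose $\kappa>2c$. A union bound over messages and admissible pairs shows that
the conditional error probability tends to zero. Dominated convergence gives the
claim on average over the codebooks, and hence for some choice of them.

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
Let $\bM$ be a $p\times p'$ standard Gaussian matrix and let $p_0=\min\{p,p'\}$.
The nonzero eigenvalues $\zeta_1\ge\dots\ge\zeta_{p_0}$ of $\bM^\dag\bM$ have
density proportional to (see~\cite{ZT})
\begin{equation}\label{eq:wishart}
\prod_s\zeta_s^{|p-p'|}e^{-\zeta_s}\prod_{s<s'}(\zeta_s-\zeta_{s'})^2
\ \le\ \prod_s\zeta_s^{\omega_s-1}e^{-\zeta_s},\qquad \omega_s=p+p'-2s+1 .
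\end{equation}
Define
\[
z_{\bM}(u)=\#\{s:\zeta_s\ge\rho^{-u}\},\qquad
K(\bM)=\int_0^1(p-z_{\bM}(u))(p'-z_{\bM}(u))\,du .
\]
Since $(p-z)(p'-z)=\sum_{z<s\le p_0}\omega_s$, we have
$\rho^{K(\bM)}=\prod_s\min\{\rho,\max\{1,1/\zeta_s\}\}^{\omega_s}$. Integrating
against the right side of~\eqref{eq:wishart} gives
\begin{equation}\label{eq:moment}
\Ex\,\rho^{K(\bM)}=O(\log^{p_0}\rho).
\end{equation}

We show that
\begin{equation}\label{eq:goal}
\Ex\big[1_\Omega\,\rho^{E_G(\hat a,\hat x,\hat y)}\big]\dle1 .
\end{equation}
Extend $E_G$ to $\mathbb R^3$ by the second line of~\eqref{eq:EG}. Given
$(a,x)\in\cP_S$ and $(a,y)\in\cP_D$, choose unit intervals with integer
endpoints that contain $x$, $y$, $x-a$, $y-a$ and lie in $[0,m]$, $[0,n]$,
$[0,k]$, $[0,k]$ respectively. Replace each $q$ in~\eqref{eq:EG} by its affine
piece on the chosen interval. This gives an affine function
$c_0-\nu a-\lambda x-\mu y$ that equals $E_G$ at the given point and is at most
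$E_G$ on $\mathbb R^3$. The coefficients $\nu,\lambda,\mu$ are positive
integers. Only finitely many such functions arise, and $\Lambda/\log\rho\to1$.
It therefore suffices to prove, for each of them, that
\begin{equation}\label{eq:laplace}
\Ex\big[1_{\{\|\bH\|\le\log\rho\}}\,e^{-\nu I_{S,D}-\lambda I_{S,RD}-\mu I_{SR,D}}\big]\dle\rho^{-c_0}.
\end{equation}

Fix $\bH$ with $\|\bH\|\le\log\rho$, and let $h_1,\dots,h_m$ be the eigenvalues
of $\bH^\dag\bH$. All $o(1)$ terms below are uniform in $\bH$. Let $\chi(h)$ be
the measure of $\{u\in[0,1]:h\ge\rho^{-u}\}$. Then
$1+\rho h_i=\rho^{\chi(h_i)+o(1)}$, so that
\begin{equation}\label{eq:profile}
I_{S,D}/\log\rho=\int_0^1z_{\bH}(u)\,du+o(1).
\end{equation}
The matrix $\bW$ of~\eqref{eq:W} has eigenvalues $w_i=\rho^{1-\chi(h_i)+o(1)}$.

Let $\bZ$ be an independent $k\times\lambda$ standard Gaussian matrix, with
squared singular values $\zeta_s$. We apply the standard Gaussian integral
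formula for an inverse determinant, first in $\bZ$ and then in $\bF$:
\[
\Ex_{\bF}\det(\bI+\bF\bW\bF^\dag)^{-\lambda}
=\Ex_{\bF,\bZ}\,e^{-\mathrm{tr}(\bZ^\dag\bF\bW\bF^\dag\bZ)}
=\Ex_{\bZ}\prod_{i,s}(1+w_i\zeta_s)^{-1}.
\]
We have $1+w_i\zeta_s\ge\rho^{(\chi(\zeta_s)-\chi(h_i))^+-o(1)}$ and
\[
\sum_{i,s}(\chi(\zeta_s)-\chi(h_i))^+=\int_0^1(m-z_{\bH}(u))\,z_{\bZ}(u)\,du .
\]
For an integer $a$ define
\[
\psi_S(a)=\min_{z\in\mathbb Z}\,[(k-z)(\lambda-z)+(m-a)z]
=\min_{x\in\mathbb Z}\,[\lambda(x-a)+(k-x+a)(m-x)],
\]
where the two forms are related by $x=a+k-z$. The last integral is at least
$\int_0^1\psi_S(z_{\bH}(u))\,du-K(\bZ)$. By~\eqref{eq:W} and~\eqref{eq:moment},
\[
\Ex_{\bF}\,e^{-\lambda(I_{S,RD}-I_{S,D})}\le\rho^{-\int_0^1\psi_S(z_{\bH}(u))\,du+o(1)} .
\]
The same bound holds for $\bG$, with
$\psi_D(a)=\min_{y\in\mathbb Z}[\mu(y-a)+(k-y+a)(n-y)]$. For every integer $a$,
\[
(m-a)(n-a)+(\nu+\lambda+\mu)a+\psi_S(a)+\psi_D(a)
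=\min_{x,y\in\mathbb Z}[E_G(a,x,y)+\nu a+\lambda x+\mu y]\ge c_0 .
\]
Set $a=z_{\bH}(u)$ and integrate over $u$. Using~\eqref{eq:profile} and the
independence of $\bF$ and $\bG$, we find that the expectation
in~\eqref{eq:laplace}, conditioned on $\bH$, is at most
$\rho^{K(\bH)-c_0+o(1)}$. Now~\eqref{eq:moment} gives~\eqref{eq:laplace}, and
hence~\eqref{eq:goal}.

Since $E_G\ge\max\{E_S,E_D\}$, the bound~\eqref{eq:goal} also holds for $E_S$
and $E_D$. When $\|\bF\|\le\log\rho$, Jensen's inequality and the analogue
of~\eqref{eq:profile} for $\bF$ give $d_{mk}(\hat f)\le K(\bF)+o(1)$. As $\bF$
is independent of $(\bH,\bG)$, we obtain $\Ex[1_\Omega\,\rho^V]\dle1$ for all
three choices of $V$. Markov's inequality completes the proof.

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
Put $e_s(g)=\min\{1,(g-s+1)^+\}$. Let $\bT_g$ be the diagonal matrix with
entries $\rho^{e_s(g)}$, of the size required by the context. Its determinant is
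$\rho^g$. We use two constructions.

\noindent\textit{Construction A.} Let $\bM$ be as in~\eqref{eq:wishart} and let
$0\le g\le p_0$. Say that $\bM$ \textit{has level} $g$ if
\[
2(p_0-s)+1\le\rho^{1-e_s(g)}\zeta_s\le2(p_0-s)+2,\qquad s=1,\dots,p_0 .
\]
On this event $\zeta_s-\zeta_{s'}\ge\rho^{e_s(g)-1}$ for $s<s'$. The density
in~\eqref{eq:wishart} shows that its probability is
$\dge\prod_s\rho^{-\omega_s(1-e_s(g))}=\rho^{-d_{pp'}(g)}$. In an eigenbasis we
then have $\bT_g\preceq\bI+\rho\bM^\dag\bM\preceq c\bT_g$. In the reversed
eigenbasis, $\rho(\bI+\rho\bM^\dag\bM)^{-1}\preceq\bT_{p'-g}$. The same
statements hold for $\bM\bM^\dag$ with $p$ in place of $p'$.

\noindent\textit{Construction B.} Let $\bZ$ be a $p\times p'$ standard Gaussian
matrix, $0\le g\le p'$ and $0\le b\le\min\{p,g\}$. We claim that
\begin{equation}\label{eq:B}
P\big(\det(\bI+\bZ\bT_g\bZ^\dag)\le c\rho^b,\ \|\bZ\|\le c\big)\dge\rho^{-J_p(b,g)} .
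\end{equation}
If $b=p$, then $J_p=0$ and bounding $\|\bZ\|$ suffices. Otherwise write
$b=l+\beta$ and $g=h+\gamma$, with integers $l,h$ and $\beta,\gamma\in[0,1)$.
Put $A=p-l$ and $B=h-l$. Appending a column can only increase the determinant
and the norm, so we may assume $p'>h$.

Call column $h+1$ the pivot if $\beta\le\gamma$, and column $l+1$ the pivot if
$\beta>\gamma$. In the latter case $B\ge1$. Apply Gram--Schmidt to columns
$1,\dots,l$ and the pivot, and complete the result to an orthonormal basis that
depends only on these columns. In this basis the first $l$ columns vanish below
row $l$. The pivot vanishes below row $l+1$, and its entry in that row is
distributed as the norm of a $\mathcal{CN}(0,\bI_A)$ vector. Its first $l$
entries and all entries of the remaining columns are $\mathcal{CN}(0,1)$. These
variables are independent of each other and of the first $l$ columns.

Require the first $l$ columns to have norm at most $1$, and every other entry to
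satisfy $|Z_{sj}|^2\le\min\{1,\rho^{e_s(b)-e_j(g)}\}$. Then $\|\bZ\|\le c$, and
the $s$th diagonal entry of $\bI+\bZ\bT_g\bZ^\dag$ is at most $c\rho^{e_s(b)}$.
Hadamard's inequality bounds the determinant by $c\rho^b$. The probability of
these requirements has exponent
\[
\begin{cases}
A(\gamma-\beta)+B(A-\beta) & \text{if }\beta\le\gamma,\\
A(1-\beta)+(B-1)(A-\beta)+(A-1)\gamma & \text{if }\beta>\gamma.
\end{cases}
\]
Each expression is affine in $(\beta,\gamma)$ and equals $(p-b)(g-b)$ at the
three vertices of its cell. It is therefore $J_p(b,g)$, which
proves~\eqref{eq:B}.

\noindent\textit{Part (a).} Require $\bH$ to have level $a$. Given $\bH$, use
unitary invariance and~\eqref{eq:W} to apply~\eqref{eq:B} to $\bF$ with
$(p,b,g)=(k,x-a,m-a)$. Independently, apply it to $\bG^\dag$ with
$(p,b,g)=(k,y-a,n-a)$. Then both $\mathcal E_S(a,x)$ and $\mathcal E_D(a,y)$
occur. The total exponent is $d_{mn}(a)+J_k(x-a,m-a)+J_k(y-a,n-a)$, which is
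$E_G(a,x,y)$ by~\eqref{eq:split}.

\noindent\textit{Part (b), $x\le k$.} Let $\cF$ be the set of matrices of level
$x$, so that $P(\bF\in\cF)\dge\rho^{-d_{mk}(x)}$. Fix $\bF\in\cF$ and choose
coordinates in which $\bI+\rho\bF^\dag\bF\preceq c\bT_x$. This does not change
the law of $\bH$.

Let $\mathcal B$ be the set of $n\times m$ matrices described by~\eqref{eq:B}
with $(p,b,g)=(n,a,x)$. The map $\bZ\mapsto\bZ(\bT_x/\rho)^{1/2}$ has real
Jacobian $\rho^{-n(m-x)}$ and does not decrease the Gaussian density. Hence
$\bH$ lies in the image of $\mathcal B$ with probability
$\dge\rho^{-n(m-x)-J_n(a,x)}$. For such $\bH$ we have
$\rho\bH\bH^\dag=\bZ\bT_x\bZ^\dag$ and $\rho\bH^\dag\bH\preceq c\bT_x$, so
$\mathcal E_S(a,x)$ occurs. Since $d_{m(n+k)}(x)=d_{mk}(x)+n(m-x)$ in this
range, \eqref{eq:split} shows that the exponent is $E_S(a,x)-d_{mk}(x)$.

\noindent\textit{Part (b), $x>k$.} Here $k<m$ and $d_{mk}(x)=0$. Let
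$\cF=\{\|\bF\|\le1\}$, which has constant positive probability. Fix $\bF\in\cF$
and choose coordinates in which its last $m-k$ columns vanish. Write
$\bH=[\bH_1\ \bH_2]$, where $\bH_1$ has $k$ columns.

Require $\bH_2$ to have level $x-k$. Given $\bH_2$, apply~\eqref{eq:B} to
$\bH_1^\dag$, in the reversed eigenbasis of $\bH_2\bH_2^\dag$, with
$(p,b,g)=(k,\,a-x+k,\,n-x+k)$. These parameters are in range because
$(a,x)\in\cP_S$. Then
\[
I_{S,D}=\log\det(\bI+\rho\bH_2\bH_2^\dag)
+\log\det\big(\bI+\rho\bH_1^\dag(\bI+\rho\bH_2\bH_2^\dag)^{-1}\bH_1\big)\le a\log\rho+c .
\]
The determinant of a positive definite matrix is at most the product of the
determinants of its two diagonal blocks (Fischer's inequality~\cite{HJ}). As
$\bH_1$ and $\bF$ are bounded, this gives
$I_{S,RD}\le k\log\rho+(x-k)\log\rho+c$. Thus $\mathcal E_S(a,x)$ occurs. The
exponent is $d_{(m-k)n}(x-k)+J_k(a-x+k,n-x+k)$. It is cellwise affine and equals
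$(m-x)(n+k-x)+(x-a)(n-a)$ at integer points, so it is $E_S(a,x)$.

\section{Proof of Theorem~\ref{thm:sym}}\label{app:sym}
Write $E=E_S=E_D$. Consider the minimization for $\dglo$ in
Proposition~\ref{prop:sg}. Let $U_0(r)$ be its value under the restriction
$a=0$. Let $U_1(r)$ be its value under the restriction $x=y=\bar x(a)$, or
$\infty$ if there is no such point. Put
\[
U=\min\{\dfd,U_0,U_1\}\ge\dglo\ge\dloc .
\]
We have $U_0\ge n^2$. Adding the two constraints~\eqref{eq:O} shows that
$x=y=\bar x(a)$ is feasible exactly when $a+\bar x(a)\le2r$. Hence
$U_1(r)=d_{nn}(2r-n)$ for $r\ge n-\min\{n,k\}/2$, and $U_1(r)=\infty$ if $k\ge n$
and $r<n/2$. The case $k=1$ of the theorem follows from Theorem~\ref{thm:fd}.

\noindent\textit{Step 1: If $\dloc(r)=\dglo(r)$, then both equal $U(r)$.}
Suppose that $d=\dglo(r)<U(r)$, and let $(t,a,x,a,y)$ be a global minimizer.
Then $a>0$, and by symmetry we may assume $y<\bar x(a)$. Since $d<\dfd(r)$,
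\eqref{eq:low2} gives $x,y>r$. Hence $t<1$ and $y>a$. Strict monotonicity gives
$E(a,y)>d_{nn}(a)$. Together with~\eqref{eq:low1}, this yields
\[
E(a,x)<d,\qquad d_{nk}(x)+E(a,y)\le d .
\]
Replace the source pair by $\tilde a=a-\epsilon$ and
$\tilde x=\min\{x,\bar x(\tilde a)\}$. Then $d_{nk}(\tilde x)=d_{nk}(x)$ and the
source constraint is strict. For small $\epsilon$ we still have
$E(\tilde a,\tilde x)<d$. Increase $t$ slightly, which makes the destination
constraint strict, and then increase $y$ slightly. Both terms
in~\eqref{eq:main} are now below $d$, so $\dloc(r)<\dglo(r)$.

\noindent\textit{Step 2: There is a gap if $2\le k\le3n-3$.}
Let $p=\lceil k/3\rceil$. Then $p<\min\{n,k\}$ and $3p<2k$. At $r=n-p/2$ we have
$U_1=p^2<n^2$ and $\dfd\ge(p/2)(p/2+k)>p^2$. For $r$ slightly smaller,
therefore, $U(r)=U_1(r)=E(a,n)$ with $a=2r-n\in(n-p-1,n-p)$.

By~\eqref{eq:grad}, the gradient of $E$ on the cell below $(a,n)$ is
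$-(2p+1,k-p)$, and $2p+1>k-p$. So $(a',y)=(a+\epsilon,n-\epsilon)$ has
$E(a',y)<U(r)$, and $(1/2,a,n,a',y)\in\cO(r)$. Shrink $(a',y)$ slightly, then
decrease $t$ slightly, and then increase $a$ slightly. Since $d_{nk}(n)=0$, both
terms in~\eqref{eq:main} end up below $U(r)$. Step 1 gives $\dloc(r)<\dglo(r)$.

In the remaining steps $k\ge3n-2$, so $\cP_S=\cP_D=\{0\le a\le x\le n\}$.

\noindent\textit{Step 3: The range $r\ge n/2$.}
Every point of $\cO(r)$ has $a+x\le2r$ or $a'+y\le2r$, according as $t\ge1/2$ or
$t\le1/2$. Move that pair toward $(n,n)$ until its sum is $2r$, and then along
$(-1,1)$ to $(2r-n,n)$. The first move does not increase $E$. During the second,
the derivative is $j+2l+1-i-k\le3n-2-k\le0$ by~\eqref{eq:grad}. Therefore
$\dsta(r)\ge d_{nn}(2r-n)=U_1(r)$, and all three tradeoffs equal this value.

\noindent\textit{Step 4: If $r<n/2$ and $y_0=nr/(n-r)$, then
$U_0(r)=n^2+d_{nk}(y_0)=E(0,y_0)$.}
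With $a=0$ we minimize $n^2+d_{nk}(x)+d_{nk}(y)$ subject to $1/x+1/y\ge1/r$.
Apart from the constant $n^2$, this is the two-hop problem of~\cite{GKGP}. The
pair $(n,y_0)$ attains the stated value. With $z(x)=1/x-1/n$, the constraint
reads $z(x)+z(y)\ge z(y_0)$. The lower bound is immediate if
$\min\{x,y\}\le y_0$. Otherwise it follows once we show that $d_{nk}(x)/z(x)$ is
non-decreasing on $(0,n)$.

On $(j-1,j)$ the slope of $d_{nk}$ is $-s$, where $s=n+k-2j+1$. Taking a
logarithmic derivative, we need $n\,d_{nk}(x)\ge sx(n-x)$. For $j=n$ this holds
because $d_{nk}(x)=s(n-x)$. For $j<n$ we have $d_{nk}(x)\ge(n-x)(k-x)$ and,
since $k\ge3j$,
\[
n(k-x)-sx\ge n(k-j)-sj=(n-j)(k-2j)-j\ge0 .
\]

\noindent\textit{Step 5: If $n\ge2$ and $\dloc=\dglo$ for all $r$, then
$k\ge n^2+3$.}
Let $n/(n+1)<r<n/2$, so that $1<y_0<n$. Let $\sigma_r$ be the segment from
$(0,y_0)$ to $(r,r)$. Every $(a',y)\in\sigma_r$ gives a point
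$(r/n,0,n,a',y)\in\cO(r)$, so
\[
\dloc(r)\le\max\{n^2,\ \min_{\sigma_r}E\}.
\]
The values of $E$ at the endpoints are $U_0(r)$ and $\dfd(r)$. Both exceed
$n^2$, the latter because $\dfd(n/2)\ge(n/2)(n/2+k)>n^2$. By Step 1, $\dloc(r)$
is the smaller of them. Hence $\min_{\sigma_r}E$ is attained at an endpoint.

The segment crosses the line $y-a'=1$, so $E$ is convex but not affine on it.
The two endpoint values are therefore different, since otherwise $E$ would be
constant on $\sigma_r$. We have $U_0<\dfd$ near $r=n/2$, so by continuity
$(0,y_0)$ is the minimizer for every $r$ in the range. For $1<y_0<2$, the
derivative of $E$ at $(0,y_0)$ in the direction $(n,-y_0)$ of the segment is
$y_0(n+k-3)-n(n+1)$. It must be nonnegative. Letting $y_0\downarrow1$ gives
$k\ge n^2+3$.

\noindent\textit{Step 6: If $n=1$ or $k\ge n^2+3$, then $\dloc(r)=U(r)$ for
$r<n/2$.}
Both conditions imply $k\ge3n-2$. We first show that if $r/n\le w\le1-r/n$ and
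$(1-w)a+wx\le r$, then
\begin{equation}\label{eq:ends}
E(a,x)\ge\min\{\dfd(r),\ n^2+d_{nk}(r/w)\}.
\end{equation}
By monotonicity we may assume that $(a,x)$ lies on the segment from $(0,r/w)$ to
$(r,r)$. Its endpoint values are the two terms in~\eqref{eq:ends}. If $r/w\le1$,
the segment lies in one cell and the claim follows. Otherwise $j<r/w\le j+1$ for
some $1\le j\le n-1$. The segment has direction $(n,-n(1-w)/w)$, and
$n(1-w)/w\ge r/w>j$. By~\eqref{eq:grad}, the derivative at $(0,r/w)$ in this
direction is at least
\[
j(n+k-2j-1)-n(n+j)=j(k-2j-1)-n^2\ge(j-1)(n^2-2j)\ge0 .
\]
Convexity now gives~\eqref{eq:ends}.

Take any point of $\cO(r)$. If $t\ge1-r/n$, apply~\eqref{eq:ends} to $(a,x)$
with $w=1-r/n$. If $t\le r/n$, apply it to $(a',y)$ with the same $w$. Here
$r/w=y_0$, so the objective in~\eqref{eq:main} is at least $U(r)$. For the
remaining $t$, use $x\le r/t$ and~\eqref{eq:ends} with $w=1-t$ to get
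\[
d_{nk}(x)+E(a',y)\ge\min\Big\{\dfd(r),\ n^2+d_{nk}\Big(\frac rt\Big)+d_{nk}\Big(\frac r{1-t}\Big)\Big\}\ge U(r).
\]
Thus $\dloc(r)=\dglo(r)=U(r)$. Steps 3 and 4 give~\eqref{eq:closed}.

\section{Proof of Theorem~\ref{thm:222}}\label{app:222}
Write $r=3/2-7\eta$ with $0<\eta\le1/56$, and put $\phi=1-a$ and $u=2-x\ge0$.
The polygon $\cP_S$ has four cells, and $E=E_S=E_D$ is the maximum of the four
affine pieces:
\begin{equation}\label{eq:E222}
E(a,x)-1=\max\{2\phi+2u,\ 3\phi+u,\ \phi+2u,\ 2\phi+3u-1\}.
\end{equation}

\noindent\textit{1) Local protocols:} We must show that $\dloc(r)=1+32\eta$. The
point
\[
t=\tfrac12+\eta,\qquad(a,x)=(1-8\eta,\,2-8\eta),\qquad(a',y)=(1-6\eta,\,2-6\eta)
\]
lies in $\cO(r)$ and makes both terms in~\eqref{eq:main} equal to $1+32\eta$.

Suppose that some point of $\cO(r)$ has a smaller objective value. Put
$t=1/2+\theta$ and $\Psi_w=(1-w)\phi+wu$, and define $\Psi'_w$ in the same way
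from $(a',y)$. The constraints~\eqref{eq:O} read
\[
\Psi_t\ge7\eta+\theta,\qquad\Psi'_{1-t}\ge7\eta-\theta .
\]
Convex combinations of the first three pieces of~\eqref{eq:E222} give
\begin{equation}\label{eq:Psi}
E-1\ge4\Psi_w\ \ (\tfrac14\le w\le\tfrac12),\qquad
E-1\ge\tfrac2w\Psi_w\ \ (\tfrac12\le w\le\tfrac23).
\end{equation}
If $|\theta|\ge1/6$, then $\Psi_{2/3}$ or $\Psi'_{2/3}$ is at least
$7\eta+1/6$. The corresponding pair has $E-1\ge21\eta+1/2>32\eta$, which is
impossible. So $|\theta|<1/6$. Substituting $\phi<16\eta-u$ and
$\phi<(32\eta-u)/3$ in turn into the source constraint gives
\begin{align}
\theta(1+16\eta-2u)&<\eta,\label{eq:c1}\\
5\eta+(3+32\eta)\theta&<u(1+4\theta).\label{eq:c2}
\end{align}
Since $d_{22}(x)\ge u$, we also have $u+E(a',y)-1<32\eta$.

Let $\theta\ge0$. Applied to the destination pair, \eqref{eq:Psi} gives
$u<4\eta+4\theta$. Applied to the source pair, it gives
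$\theta(1-16\eta)<\eta$, so $\theta<1/8$. Substituting the bound on $u$
into~\eqref{eq:c1} gives $(\theta-\eta)(1-8\theta)<0$, so $\theta<\eta$.
Substituting it into~\eqref{eq:c2} gives $(\eta-\theta)(1+16\theta)<0$, so
$\theta>\eta$. This is a contradiction.

Let $\theta=-s<0$. Applied to the destination pair, \eqref{eq:Psi} gives
\[
u+\frac{3s}{1+2s}\le u+\frac{4s(1-14\eta)}{1+2s}<4\eta\le\frac1{14}.
\]
Hence $s<1/40$ and $u+\frac{20}7s<4\eta$. But~\eqref{eq:c2} gives
$5\eta<u+\frac{25}7s\le\frac54(u+\frac{20}7s)<5\eta$, again a contradiction.

\noindent\textit{2) Static protocols:} Every point of $\cO(r)$ has a pair with
sum at most $2r$. The first piece of~\eqref{eq:E222} then gives
$\dsta(r)\ge7-4r=1+28\eta$. Equality holds at $t=1/2$ with both pairs equal to
$(r-1/2,r+1/2)$.

\noindent\textit{3) Global protocols:} In the notation of
Appendix~\ref{app:sym}, we have $\dfd=3/2+21\eta$, $U_0\ge4$ and
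$U_1=1+42\eta$. Thus $\dloc(r)<U(r)$, and Step 1 there gives
$\dloc(r)<\dglo(r)$.

\noindent\textit{4) DDF:} A DDF relay listens for the fraction
$\min\{1,r\log\rho/I_{S,R}\}$. When $\|\bF\|\le1$, this is at least $r/2-o(1)$.
The pair $(a',y)=(4-4/r,2)$ satisfies the destination constraint at $t=r/2$.
Scaling it by $1-\epsilon$ and applying Lemmas~\ref{lem:oper}(a)
and~\ref{lem:lower}(a), we obtain in the limit $\epsilon\to0$ that
$d_{\mathrm{DDF}}(r)\le E(4-4/r,2)=4/r-2<1$.

\begin{thebibliography}{99}
\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A
fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~49, no.~5, 2003.

\bibitem{LTW} J.~N. Laneman, D.~N.~C. Tse, and G.~W. Wornell, ``Cooperative
diversity in wireless networks: Efficient protocols and outage behavior,''
\emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, 2004.

\bibitem{AES} K.~Azarian, H.~El~Gamal, and P.~Schniter, ``On the achievable
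diversity-multiplexing tradeoff in half-duplex cooperative channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.

\bibitem{YE} M.~Yuksel and E.~Erkip, ``Multiple-antenna cooperative wireless
systems: A diversity-multiplexing tradeoff perspective,'' \emph{IEEE Trans. Inf.
Theory}, vol.~53, no.~10, 2007; arXiv:cs/0609122.

\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless
network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, no.~4, 2011.

\bibitem{PAT} S.~Pawar, A.~S. Avestimehr, and D.~N.~C. Tse,
``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' in
\emph{Proc. Allerton Conference}, 2008; arXiv:0810.2133.

\bibitem{LVY} O.~L\'ev\^eque, C.~Vignat, and M.~Y\"uksel,
``Diversity-multiplexing tradeoff for the MIMO static half-duplex relay,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, 2010; arXiv:0812.3404.

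\bibitem{KVddf} S.~Karmakar and M.~K. Varanasi, ``The diversity-multiplexing
tradeoff of the dynamic decode-and-forward protocol on a MIMO half-duplex relay
channel,'' arXiv:1008.1455, 2010.

\bibitem{GKGP} D.~G\"und\"uz, M.~A. Khojastepour, A.~Goldsmith, and H.~V. Poor,
``Multi-hop MIMO relay networks: Diversity-multiplexing trade-off analysis,''
\emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~5, 2010.

\bibitem{KV} S.~Karmakar and M.~K. Varanasi, ``The diversity-multiplexing
tradeoff of the MIMO half-duplex relay channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~58, no.~12, pp.~7168--7187, 2012; arXiv:1106.6323.

\bibitem{KOD} R.~Kolte, A.~\"Ozg\"ur, and S.~Diggavi, ``When are dynamic
relaying strategies necessary in half-duplex wireless networks?'' \emph{IEEE
Trans. Inf. Theory}, vol.~61, 2015; arXiv:1405.1782.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}. Cambridge
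University Press, 1985.
\end{thebibliography}
\end{document}
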